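# On the rigidity of undecidable probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper takes up the thesis of "On the strangeness of quantum probabilities" [1], that probability conditioned on decidability (TFU probability) is quantum probability, and proves a precise form of it in both directions. Consider a finite-dimensional system that is sharp, spectral and obeys the covering law. Its transition probabilities are TFU conditional probabilities if and only if it is a Euclidean Jordan algebra with the Born rule. This strengthens the reconstruction theorem of Araki and of Alfsen and Shultz: the symmetry of transition probabilities, which they postulate, is derived from the equality of two odds ratios. The main step is a new characterization of the ellipse. We also show where the correspondence ends.

## 1. Introduction

Poletti [1, 2] proposes that a proposition may be manifestly true ($\mathsf T$), manifestly false ($\mathsf F$) or undecidable ($\mathsf U$), and that its probability $[p]$ be measured over the decidable cases alone. He observes that $[p][q]_p$ and $[q][p]_q$ can then differ, and concludes that the resulting theory is that of projectors on $\mathbb C^{2^n}$.

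This conclusion contains two claims: that quantum probabilities have the TFU form, and that the TFU form leads to quantum mechanics. Neither is proved in [1].

The first claim has precedents. In 1970 Pearle [3] reproduced spin correlations by conditioning on detection, and the idea was developed by Fine [4] and by Garola and Sozzo [5]. These works take the quantum probabilities as given.

The second claim meets an old difficulty. In quantum mechanics the probability of passing from $p$ to $q$ equals that of passing from $q$ to $p$. Mielnik [6] pointed out that general state spaces lack this symmetry. Araki [7] and Alfsen and Shultz [8, Theorem 9.33] reached Jordan algebras by postulating it, together with filters that preserve pure states. Niestegge [9] showed that every smooth, strictly convex body defines a two-level system, and that the symmetry holds only for ellipsoids.

Other reconstructions obtain the symmetry from a large group of reversible transformations [10, 11]. Most recently, Surace [12] and Ono and Umekawa [13] reached Jordan algebras from a Bayesian reversal of all channels, consistent under composition. They do not need our structural axioms, but they require one reversal to serve every experiment with a given prior. We use no group and no channels, and we examine each pair of measurements separately, with unknown weights.

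We prove that **a sharp, spectral system with the covering law has TFU transition probabilities exactly when it is a Jordan system with the Born rule** (statement V). The TFU hypothesis is considerably weaker than symmetry. Two yes/no questions have four independent transition probabilities. Symmetry imposes three equations on them, and TFU probability imposes one.

After fixing the terminology, we derive that equation and construct TFU models for quantum systems. We then represent two-level systems by plane ovals, prove that the equation forces an ellipse, and pass to arbitrary systems. Finally, we identify the parts of the original thesis that cannot hold.

## 2. Terminology

### States, Atoms, Questions

The *states* form a finite-dimensional compact convex set $K$. Let $V$ be the space of affine functions on $K$, ordered pointwise. Certain elements of $V$ are designated *atoms*. A *question* is a finite set of atoms whose sum is $1$, and its elements are its *answers*. Answers play the role of the complete states of [1].

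We assume:

**(S) Sharpness.** Every atom $p$ satisfies $0\le p\le1$ and equals $1$ at exactly one state $\hat p$. Moreover, $p\le a$ whenever $0\le a\le 1$ and $a(\hat p)=1$.

**(D) Spectrality.** Every element of $V$ is a linear combination of the answers to some question.

The *transition probability* is
$$\tau(p,q)=q(\hat p).$$

Three consequences of (S) will be used freely.

- For answers to the same question, $p_i(\hat p_j)=\delta_{ij}$.
- If $\hat p=\hat q$, then $p=q$.
- If $\tau(p,q)=0$, then $p\le 1-q$, so $\tau(q,p)=0$. Such atoms are called *orthogonal*.

### Bits

A *bit* is a sum $f$ of two answers to a question such that $p'=f-p$ is an atom for every atom $p\le f$. If $Z$ is the set of remaining answers, each $\{p,p'\}\cup Z$ is again a question. Our last assumption is:

**(C) Covering.** Any two distinct atoms lie below a common bit.

A *system* is a structure satisfying (S), (D) and (C). The first two hold in the finite-dimensional setting of Alfsen and Shultz, and in Niestegge's more general setting without filters [14, Theorem 2]. The third expresses the covering law of quantum logic, which corresponds to the preservation of pure states by filters [10].

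Let $V_f$ be the span of the atoms below a bit $f$. Every $a\in V_f$ can be written
$$a=\lambda p+\lambda'p',\qquad p\le f\ \text{an atom}.\tag{1}$$

To see this, add a multiple of $f$ and rescale so that $0\le a\le f$. By (D), $a=\sum\lambda_ip_i$ with $\lambda_i\ge0$. If $\lambda_i>0$, then $\lambda_ip_i\le f$, so $p_i$ is orthogonal to every atom of $Z$. Hence $f(\hat p_i)=1$ and $p_i\le f$. If $p_1,p_2$ are two such answers, then $(f-p_1)(\hat p_2)=1$, so $p_2=p_1'$.

### Jordan Systems

A system is *Jordan* if $V$ is a Euclidean Jordan algebra with its usual order and unit, the atoms are its primitive idempotents, and
$$\tau(p,q)=\operatorname{tr}(p\circ q).$$

Every Euclidean Jordan algebra gives a system. These algebras are the direct sums of real, complex and quaternionic Hermitian matrix algebras, spin factors, and the $3\times3$ octonionic algebra [15, 16]. In the complex case the formula above is the Born rule $\tau(p,q)=|\langle p|q\rangle|^2$.

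## 3. TFU conditional probability

A *TFU model* for a family of questions is a probability space $(\Omega,\mu)$ with disjoint events $\mathsf T(P,p)$, $p\in P$, for each question $P$ in the family. On $\mathsf T(P,p)$ the answer $p$ is manifest. Outside the union $\mathsf D(P)$ of these events, $P$ is undecidable.

For $p\in P$ and $q\in Q$, put
$$[p]=\frac{\mu(\mathsf T(P,p))}{\mu(\mathsf D(P))},\qquad
[q]_p=\frac{\mu(\mathsf T(P,p)\cap\mathsf T(Q,q))}{\mu(\mathsf T(P,p)\cap \mathsf D(Q))}.$$
All denominators must be positive, but they may be arbitrarily small. For yes/no questions these are the definitions of [1].

The model *reproduces the transitions* if $[q]_p=\tau(p,q)$ for every ordered pair of questions in the family.

**I.** *If a TFU model for $P$ and $Q$ reproduces the transitions, then for all $p_1,p_2\in P$ and $q_1,q_2\in Q$,*
$$\begin{aligned}
&\tau(p_1,q_1)\,\tau(p_2,q_2)\,\tau(q_1,p_2)\,\tau(q_2,p_1)\\
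&\qquad=\tau(q_1,p_1)\,\tau(q_2,p_2)\,\tau(p_1,q_2)\,\tau(p_2,q_1).
\end{aligned}\tag{2}$$

**II.** *Suppose $\tau$ is symmetric. Let $\rho$ be a state, and let $P_1,P_2,\dots$ be a finite or countable family of questions whose answers all have positive probability in $\rho$. Then one TFU model for the whole family reproduces the transitions and has $[p]=p(\rho)$.*

For I, let $M_{pq}=\mu(\mathsf T(P,p)\cap\mathsf T(Q,q))$, with row sums $r_p$ and column sums $s_q$. Then $\tau(p,q)=M_{pq}/r_p$ and $\tau(q,p)=M_{pq}/s_q$. Both sides of (2) equal
$$\frac{M_{p_1q_1}M_{p_1q_2}M_{p_2q_1}M_{p_2q_2}}{r_{p_1}r_{p_2}s_{q_1}s_{q_2}}.$$
This is the classical cross-product condition for compatible conditional distributions [17].

For II we use a device familiar from detection-loophole models [4, 18], in which each hidden state decides only a few questions. Put $\varepsilon_k=2^{-k}\min_{p\in P_k}p(\rho)$, and take two kinds of points.

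- For $k<l$, $p\in P_k$ and $q\in P_l$, take a point of mass $\varepsilon_k\varepsilon_l\tau(p,q)$ at which exactly these two answers are manifest.
- For $p\in P_k$, take a point at which only this answer is manifest, of mass
$$2^{-k}p(\rho)-\varepsilon_k\sum_{l\ne k}\varepsilon_l\ \ge 0.$$

Since $\tau$ is symmetric, its rows and columns both sum to $1$ on $P_k\times P_l$. Hence $[q]_p=\tau(p,q)$ in both orders, and $\mathsf T(P_k,p)$ has mass $2^{-k}p(\rho)$. The total mass is finite, and normalizing it completes the construction. ∎

For a quantum system with density matrix $\rho$ and rank-one projectors $p,q$, the model gives
$$[p][q]_p=\operatorname{tr}(\rho\,pqp).$$
It therefore reproduces the quantum order effect exactly.

## 4. Plane representation of a bit

An *oval* is a compact convex plane set with interior points, such that each support line touches it at one point and each boundary point lies on one support line. No further smoothness is assumed.

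Let $n(\theta)=(\cos\theta,\sin\theta)$ and $m(\theta)=(-\sin\theta,\cos\theta)$. The support function $h$ of an oval is $C^1$. Its contact point and width in the direction $\theta$ are
$$X(\theta)=h(\theta)n(\theta)+h'(\theta)m(\theta),\qquad w(\theta)=h(\theta)+h(\theta+\pi).$$
Define
$$\tau(\theta,\phi)=\frac{X(\theta)\cdot n(\phi)+h(\phi+\pi)}{w(\phi)}.\tag{3}$$
Thus $\tau(\theta,\phi+\pi)=1-\tau(\theta,\phi)$, and $0<\tau(\theta,\phi)<1$ unless $\theta\equiv\phi\pmod\pi$.

**III.** *Let $p,q$ be atoms below a bit $f$, with $q\ne p,p'$. There are an oval and atoms $p_\theta\le f$ such that*
$$p_0=p,\quad p_{\pi/2}=q,\quad p_{\theta+\pi}=p_\theta',\quad \tau(p_\theta,p_\phi)=\tau(\theta,\phi).$$

First, $p,q,f$ are linearly independent. Otherwise $q$ would be a combination of $p$ and $p'$. It would then attain its maximum at $\hat p$ or $\hat p'$, and so equal $p$ or $p'$.

Consider the convex set
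$$B=\{(p(\rho),q(\rho)):f(\rho)=1\}.$$
By (1) and independence,
$$p\cos\theta+q\sin\theta=\lambda p_\theta+\lambda'p_\theta',\qquad \lambda>\lambda'.$$
On the face $f=1$ this function equals $\lambda'+(\lambda-\lambda')p_\theta$. Its maximum is attained only at $\hat p_\theta$ and its minimum only at $\hat p_\theta'$. So $B$ has positive width in every direction, each support line touches it once, and $p_{\theta+\pi}=p_\theta'$.

If one point lies on the support lines of directions $\theta$ and $\phi$, then $p_\theta=p_\phi$, and independence gives $\theta\equiv\phi\pmod{2\pi}$. Hence $B$ is an oval. Finally, $\lambda'=-h(\theta+\pi)$ and $\lambda-\lambda'=w(\theta)$, which gives (3). ∎

For $\theta\not\equiv\phi\pmod\pi$, introduce the odds ratio
$$R(\theta,\phi)=\frac{\tau(\theta,\phi+\pi)\,\tau(\theta+\pi,\phi)}{\tau(\theta,\phi)\,\tau(\theta+\pi,\phi+\pi)}.$$
For the questions $\{p_\theta,p_\theta'\}\cup Z$ and $\{p_\phi,p_\phi'\}\cup Z$, equation (2) becomes
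$$R(\theta,\phi)=R(\phi,\theta).\tag{4}$$

This is weaker than symmetry even infinitesimally. Take $h=1+\epsilon\eta$ with $\eta$ smooth and $\eta(\theta+\pi)=-\eta(\theta)$. Then $2\tau-1=S+\epsilon D$, where
$$S=\cos(\phi-\theta),\qquad D=\eta(\theta)S+\eta'(\theta)\sin(\phi-\theta)-\eta(\phi),$$
and
$$R=\frac{(1-S)^2-\epsilon^2D^2}{(1+S)^2-\epsilon^2D^2}.$$
Every such deformation of the disc satisfies (4) to first order. For $\eta=\cos3\theta$, however, $\tau$ is already asymmetric at first order. Linearization therefore cannot decide the matter.

## 5. Rigidity of the oval

**IV.** *An oval satisfying (4) is an ellipse, and its function $\tau$ is symmetric.*

Suppose first that the oval has a centre of symmetry, and place it at the origin. Then $\tau(\theta+\pi,\phi)=1-\tau(\theta,\phi)$, so $R=((1-\tau)/\tau)^2$. Hence (4) makes $\tau$ symmetric.

With $Y=n/h$, symmetry reads $X(\theta)\cdot Y(\phi)=X(\phi)\cdot Y(\theta)$. Choosing two values of $\theta$ with independent $X(\theta)$ shows that $Y(\phi)$ is a linear function of $X(\phi)$. Since $X\cdot Y=1$, the boundary lies on a conic, which must be an ellipse.

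Assume from now on that the oval has no centre. We show that it is smooth, derive a differential equation for it, and reach a contradiction.

### Smoothness

Fix $\phi_0$ and $\theta\in(\phi_0,\phi_0+\pi)$. For $\phi$ near $\phi_0$, regard (4) as an equation for
$$u=h'(\phi),\qquad \bar u=h'(\phi+\pi).$$
Its left side is a smooth function of $\phi$, $h(\phi)$ and $h(\phi+\pi)$ alone. Its right side is a smooth function of these and of $u,\bar u$, namely
$$R(\phi,\theta)=\frac{(1-a)b}{a(1-b)},\qquad a=\tau(\phi,\theta),\quad b=\tau(\phi+\pi,\theta).$$
By (3), the gradient of $\log R(\phi,\theta)$ with respect to $(u,\bar u)$ is
$$-\frac{\sin(\theta-\phi)}{w(\theta)}\left(\frac1{a(1-a)},\ \frac1{b(1-b)}\right).$$

Suppose that at $\phi=\phi_0$ these gradients are parallel for all $\theta$. Then $a(1-a)=\kappa\, b(1-b)$ for a constant $\kappa$. The difference
$$a-b=\frac{(X(\phi_0)-X(\phi_0+\pi))\cdot n(\theta)}{w(\theta)}$$
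has exactly one zero in $(\phi_0,\phi_0+\pi)$. Evaluating there gives $\kappa=1$, so $(a-b)(1-a-b)=0$. By continuity $a+b=1$ throughout, that is,
$$h(\theta)-h(\theta+\pi)=(X(\phi_0)+X(\phi_0+\pi))\cdot n(\theta).$$
Both sides change sign under $\theta\mapsto\theta+\pi$, so this holds for every $\theta$. It says that the oval has a centre, contrary to assumption.

Thus two values of $\theta$ give independent gradients. By the implicit function theorem and the continuity of $h'$, the pair $(h'(\phi),h'(\phi+\pi))$ is a smooth function of $(\phi,h(\phi),h(\phi+\pi))$ near $\phi_0$. Induction gives $h\in C^\infty$.

The radius of curvature $r=h+h''$ is nonnegative. It vanishes on no interval, since that would produce a corner. Hence $r(\theta)r(\theta+\pi)>0$ on a dense open set.

### The Moving Frame

Introduce a parameter $t$ by $dt=d\theta/w^2$, and write dots for $t$-derivatives. Advancing $\theta$ by $\pi$ advances $t$ by a constant $\ell$. Put
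$$A=X(\theta),\quad \tilde A=X(\theta+\pi),\quad \Delta=A-\tilde A=wn+w'm,\quad e=m/w.$$
Then $\det(\Delta,e)=1$, and
$$\dot A=\alpha e,\qquad \dot{\tilde A}=-\beta e,\qquad \dot e=-\Delta,\qquad \dot\Delta=\sigma e,$$
where $\alpha=r(\theta)w^3$, $\beta=r(\theta+\pi)w^3$ and $\sigma=\alpha+\beta$.

For parameters $s,t$ with angles $\theta_s,\theta_t$, define
$$\begin{aligned}
x(s,t)&=\det(A(s)-A(t),e(s))=1-\tau(\theta_t,\theta_s),\\
y(s,t)&=\det(\tilde A(t)-\tilde A(s),e(s))=\tau(\theta_t+\pi,\theta_s),\\
z(s,t)&=\det(e(s),e(t)).
\end{aligned}$$
All three vanish at $t=s$, and $z$ is antisymmetric. Their partial derivatives satisfy
$$x_t=\alpha(t)z,\qquad y_t=\beta(t)z,\qquad z_t=1-x-y,\qquad z_{tt}=-\sigma(t)z.\tag{5}$$
Consequently
$$\frac1{R(\theta_t,\theta_s)}=\frac{(1-x)(1-y)}{xy}=1+\frac{z_t}{xy}.\tag{6}$$
So (4) says that $z_t/(xy)$ is symmetric in $s$ and $t$.

### Nearby Diameters

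Put $k=t-s$. Where $\alpha\beta>0$, the function
$$\Psi(s,t)=\log\frac{4xy}{k^4z_t}=c_0(s)+c_1(s)k+c_2(s)k^2+c_3(s)k^3+O(k^4)$$
is smooth and symmetric near the diagonal. Comparing the linear terms in $\Psi(s,s+k)=\Psi(s+k,s)$ gives $2c_1=\dot c_0$.

From (5), with coefficients evaluated at $s$,
$$x=\tfrac12\alpha k^2+\tfrac13\dot\alpha k^3+O(k^4),$$
and likewise for $y$, while $z_t=1+O(k^2)$. Thus $c_0=\log(\alpha\beta)$ and $c_1=\frac23\dot c_0$. It follows that $\dot c_0=0$.

So $\alpha\beta$ is constant on each component of the set where it is positive. By continuity such a component has no endpoint, and $\alpha\beta$ is a positive constant everywhere. A dilation of the oval leaves $\tau$ unchanged and lets us assume $\alpha\beta=1$. Write
$$\alpha=\exp v,\qquad\beta=\exp(-v),\qquad\sigma=2\cosh v.$$
Now $c_0=c_1=0$, and the cubic terms in the symmetry relation give
$$2c_3=\dot c_2.\tag{7}$$

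Integrating (5) yields
$$z=k-\frac{\sigma}{6}k^3-\frac{\dot\sigma}{12}k^4+O(k^5),$$
$$\begin{aligned}
\frac{2x}{\alpha k^2}=1&+\frac23\dot v\,k+\left(\frac{\ddot v+\dot v^2}{4}-\frac{\sigma}{12}\right)k^2\\
&+\left(\frac{v^{(3)}+3\dot v\ddot v+\dot v^3-\sigma\dot v}{15}-\frac{\dot\sigma}{30}\right)k^3+O(k^4).
\end{aligned}$$
The expansion of $2y/(\beta k^2)$ is obtained by replacing $v$ with $-v$. Therefore
$$\frac{4xy}{k^4}=1+\left(\frac{\dot v^2}{18}-\frac\sigma6\right)k^2+\frac{\dot v\ddot v-\dot\sigma}{15}k^3+O(k^4),$$
$$z_t=1-\frac\sigma2k^2-\frac{\dot\sigma}3k^3+O(k^4),$$
so that
$$c_2=\frac{\dot v^2}{18}+\frac\sigma3,\qquad c_3=\frac{\dot v\ddot v+4\dot\sigma}{15}.$$

Equation (7) becomes $\dot v\ddot v+9\dot\sigma=0$. Hence $J=\dot v^2+18\sigma$ is a positive constant. Since $\dot\sigma=2\dot v\sinh v$, we obtain
$$\dot\sigma^2=H(\sigma),\qquad H(\xi)=(\xi^2-4)(J-18\xi).\tag{8}$$
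The cubic $H$ has $H(0)=-4J\ne0$.

### Conjugate Diameters

Equation (8) has nonconstant periodic solutions, so we also need information far from the diagonal.

For fixed $s$, the function $z(s,\cdot)$ is positive on $(s,s+\ell)$ and vanishes at the endpoints. By (5) it has $z_{tt}<0$ there. It therefore has a unique critical point $t=g(s)$, which depends smoothly on $s$.

At this point (6) gives $R(\theta_t,\theta_s)=1$, so $R(\theta_s,\theta_t)=1$ by (4). Applying (6) with the arguments exchanged, and using the antisymmetry of $z$, we find
$$z_t(s,g(s))=z_s(s,g(s))=0.\tag{9}$$
This reciprocity of conjugate directions is the property that defines Radon curves in the centrally symmetric case [19]. It implies that $z(s,g(s))$ is a constant $z_0>0$.

Since $\det(\Delta,e)=1$ at both parameters, expanding the determinants gives
$$zz_{st}-z_sz_t=1.$$
Thus $z_{st}=1/z_0$ along $t=g(s)$. Differentiating the two equations (9), with $z_{ss}=-\sigma(s)z$, gives
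$$\dot g=z_0^2\,\sigma(s),\qquad z_0^2\,\sigma(g(s))\,\dot g=1.$$
With $C=z_0^{-4}$, it follows that $\sigma(g(s))=C/\sigma(s)$. Differentiating once more and squaring,
$$\dot\sigma(g(s))^2=\frac{C^3\,\dot\sigma(s)^2}{\sigma(s)^6}.$$
By (8), every value $\xi$ taken by $\sigma$ satisfies
$$\xi^6H(C/\xi)=C^3H(\xi).$$

The left side is a polynomial of degree six, because $H(0)\neq0$. The right side has degree three. So $\sigma$ takes finitely many values and is constant, and then $v$ is constant too.

Advancing by $\ell$ exchanges $\alpha$ and $\beta$, so $v=0$. Then $\alpha=\beta$ and $A+\tilde A$ is constant. The oval has a centre, which is the required contradiction. ∎

## 6. Extension from bits to systems

**V.** *For a system satisfying (S), (D) and (C), the following are equivalent.*

*(a) Every pair of questions has a TFU model that reproduces the transitions.*

*(b) Equation (2) holds for every pair of questions that differ in exactly two answers.*

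*(c) The system is Jordan.*

*(d) For every state $\rho$, and every finite or countable family of questions whose answers have positive probability in $\rho$, some TFU model has $[p]=p(\rho)$ and $[q]_p=\tau(p,q)$.*

Statement I gives (a)⇒(b), and II gives (c)⇒(d). Taking $\rho$ in the relative interior of $K$ gives (d)⇒(a).

Assume (b). By (C), III and IV, the transition probability is symmetric on all pairs of atoms. What remains follows the idea of Alfsen and Shultz [8, Chapter 9]. We give it in full because we have not assumed filters.

### The Inner Product

For $a=\sum\lambda_ip_i$, with arbitrary atoms $p_i$, set
$$\langle a,b\rangle=\sum_i\lambda_i\,b(\hat p_i).$$
When $b$ is an atom, symmetry makes this equal to $a(\hat b)$. Since the atoms span $V$, the form is well defined and symmetric. Every question is orthonormal, so the form is positive definite by (D). On atoms, $\langle p,q\rangle=\tau(p,q)\ge0$.

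Let $W_p$ be the span of the atoms orthogonal to $p$, and let $E_p$ be the orthogonal projection onto it. Define the self-adjoint operator
$$L_pb=\tfrac12\big(b+\langle p,b\rangle p-E_pb\big).$$
It equals $1$ on $\mathbb Rp$, $0$ on $W_p$, and $\frac12$ on the orthogonal complement of both.

### The Product

Let $p\neq q$ be atoms below a bit $f$, and put $c=\langle p,q\rangle$. The vector
$$y=q-cp-(1-c)p'$$
lies in $V_f$ and is orthogonal to $p$ and $p'$. We claim that it is orthogonal to $W_p$.

Suppose $y\ne0$, and consider
$$b_\vartheta=(p-p')\cos\vartheta+\sqrt2\,\frac{y}{\|y\|}\sin\vartheta .$$
This element of $V_f$ is orthogonal to $f$ and has squared norm $2$. By (1) it is a difference of two atoms with sum $f$. Hence $(f+b_\vartheta)/2$ is an atom, equal to $p$ at $\vartheta=0$.

For any atom $o$ orthogonal to $p$, the function $\vartheta\mapsto\langle f+b_\vartheta,o\rangle$ is nonnegative and vanishes at $0$. Its derivative therefore vanishes at $0$, which gives $\langle y,o\rangle=0$ and proves the claim.

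Thus $E_pq=(1-c)p'$, and
$$L_pq=\tfrac12\big(p+q-(1-c)f\big)=L_qp.\tag{10}$$
For $a=\sum\lambda_ip_i$, define $a\circ b=\sum\lambda_iL_{p_i}b$. On an atom $b$ this equals $L_ba$, so it is a well-defined commutative bilinear product.

The answers to a question are orthogonal idempotents for this product, and $1$ is its unit. Multiplication operators are self-adjoint. If $a=\sum\lambda_ip_i$ over a question, then $a^2=\sum\lambda_i^2p_i$.

The Jordan identity says that multiplication by $a$ commutes with multiplication by $a^2$. It therefore suffices to show that $L_p$ and $L_q$ commute for orthogonal atoms $p,q$.

We have $L_qp=0$ and $L_qq=q\in W_p$. Let $o\ne q$ be an atom orthogonal to $p$, and let $f$ be a bit above $q$ and $o$. Then
$$\langle L_qo,p\rangle=\langle o,L_qp\rangle=0,$$
so (10) gives $\langle f,p\rangle=0$. Both $q$ and $f-q$ are then orthogonal to $p$, and (10) shows that $L_qo\in W_p$. Thus $L_q$ preserves $\mathbb Rp$ and $W_p$. Being self-adjoint, it preserves all three eigenspaces of $L_p$, and the two operators commute.

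So $V$ is a Euclidean Jordan algebra. By (D), its squares are exactly the nonnegative functions, and its idempotents are the sums of answers to a question. The primitive idempotents are those of norm $1$, namely the atoms. Finally,
$$\tau(p,q)=\langle p,q\rangle=\langle1,p\circ q\rangle=\operatorname{tr}(p\circ q).$$
This proves (c). ∎

In particular, among Niestegge's two-level systems [9], the ellipsoids are the only ones whose transitions admit a TFU description.

## 7. Limits of the correspondence

Statement V concerns two successive questions whose answers have positive probability. Neither restriction can be dropped. An answer of probability zero cannot be conditioned upon. Conditioning on $p$ and then on $q$ leaves $p$ certain in a TFU model, whereas quantum mechanics gives it probability $\tau(q,p)$.

Two further restrictions concern the formulation in [1]. Let $\rho$ be a positive definite density matrix on $\mathbb C^N$, with $N\ge3$.

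**VI.** *Every pair of nontrivial yes/no questions $\{p,1-p\}$, $\{q,1-q\}$ has a TFU model reproducing the Lüders conditional probabilities if and only if $\rho=1/N$.*

**VII.** *Suppose each atom has a single TFU value in each hidden state, and the conjunction table of [1] holds. Then there is a finite set of atoms on which $[p]=\operatorname{tr}(\rho p)$ is impossible.*

For VI, take $p,q$ of rank one with $c=\operatorname{tr}(pq)\in(0,1)$. Let $\rho_p=\operatorname{tr}(\rho p)$, and let $\nu<1$ be the probability of the plane they span. Measuring $p$ and then $q$ gives the table
$$\begin{pmatrix}c\rho_p&(1-c)\rho_p\\(1-c)(\nu-\rho_p)&1-\nu+c(\nu-\rho_p)\end{pmatrix},$$
whose odds ratio is
$$\frac{c}{(1-c)^2}\left(c+\frac{1-\nu}{\nu-\rho_p}\right).$$
By the argument for I, this must be unchanged when $p$ and $q$ are exchanged. Hence $\rho_p=\rho_q$, and $\rho=1/N$. Conversely, for that state the tables in the two orders coincide, for projectors of any rank, and the common table is a model.

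For VII, let $\mathsf T_p$ and $\mathsf D_p$ be the events that $p$ is manifestly true and that it is decidable. The conjunction of orthogonal atoms is manifestly false. By the conjunction table, if one of them is $\mathsf T$, the other is $\mathsf F$.

For a basis $p_1,\dots,p_N$, the events $\mathsf T_{p_i}$ are therefore disjoint, and their union $\mathsf T$ lies in every $\mathsf D_{p_i}$. The Born rule would give
$$1=\sum_i\frac{\mu(\mathsf T_{p_i})}{\mu(\mathsf D_{p_i})}\le\sum_i\frac{\mu(\mathsf T_{p_i})}{\mu(\mathsf T)}=1.$$
All terms are positive, so $\mathsf D_{p_i}=\mathsf T$ up to null sets.

Now take a minimal finite family of bases admitting no Kochen–Specker colouring [20]. Its bases are connected through shared atoms, so all their decidability events coincide up to null sets. Almost every point of this common event, which has positive measure, selects exactly one atom from each basis. This is a contradiction. ∎

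## 8. Conclusions

Conditioning on decidability leaves one constraint on a pair of yes/no questions: the odds ratio does not depend on their order. In a sharp, spectral system with the covering law, this constraint forces symmetric transition probabilities, the Jordan product and the Born rule. Conversely, every Jordan system has TFU models for its two-step statistics on complete questions.

The identification proposed in [1] does not hold without these qualifications. It fails for longer sequences, for degenerate questions in general states, and under the full conjunction table. Nor does undecidability select the complex numbers, since real and quaternionic systems satisfy V equally well. That choice needs a further principle, such as local tomography [21].

We have not determined whether the covering law can be removed from V.

## References

[1] M. Poletti, *On the strangeness of quantum probabilities*, arXiv:2212.12304.

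[2] M. Poletti, *Bertlmann's socks from a Viennese perspective*, arXiv:2308.03341.

[3] P. Pearle, *Hidden-variable example based upon data rejection*, Phys. Rev. D **2**, 1418 (1970).

[4] A. Fine, *Some local models for correlation experiments*, Synthese **50**, 279 (1982).

[5] C. Garola and S. Sozzo, *Extended representations of observables and states for a noncontextual reinterpretation of QM*, arXiv:1107.2271.

[6] B. Mielnik, *Theory of filters*, Commun. Math. Phys. **15**, 1 (1969).

[7] H. Araki, *On a characterization of the state space of quantum mechanics*, Commun. Math. Phys. **75**, 1 (1980).

[8] E. M. Alfsen and F. W. Shultz, *Geometry of State Spaces of Operator Algebras* (Birkhäuser, 2003).

[9] G. Niestegge, *Non-symmetric transition probability in generalized qubit models*, arXiv:2208.07135.

[10] H. Barnum, M. P. Müller and C. Ududec, *Higher-order interference and single-system postulates characterizing quantum theory*, New J. Phys. **16**, 123029 (2014).

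[11] H. Barnum and J. Hilgert, *Spectral properties of convex bodies*, J. Lie Theory **30**, 315 (2020).

[12] J. Surace, *Correlation without causation: quantum state spaces from Bayesian retrodiction*, arXiv:2612.23175.

[13] K. Ono and S. Umekawa, *Bayesian retrodiction singles out quantum theory*, arXiv:2612.22818.

[14] G. Niestegge, *Quantum transition probability in convex sets and self-dual cones*, arXiv:2312.13213.

[15] P. Jordan, J. von Neumann and E. Wigner, *On an algebraic generalization of the quantum mechanical formalism*, Ann. Math. **35**, 29 (1934).

[16] J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994).

[17] B. C. Arnold and S. J. Press, *Compatible conditional distributions*, J. Amer. Statist. Assoc. **84**, 152 (1989).

[18] S. Massar and S. Pironio, *Violation of local realism versus detection efficiency*, Phys. Rev. A **68**, 062109 (2003).

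[19] H. Martini, K. J. Swanepoel and G. Weiss, *The geometry of Minkowski spaces – a survey. Part I*, arXiv:0708.2900.

[20] S. Kochen and E. P. Specker, *The problem of hidden variables in quantum mechanics*, J. Math. Mech. **17**, 59 (1967).

[21] H. Barnum and A. Wilce, *Local tomography and the Jordan structure of quantum theory*, Found. Phys. **44**, 192 (2014).
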